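\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Instrumental Variables Estimation With Invalid Instruments and Unrestricted Effect Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Methods for instrumental variables with some invalid instruments look for a group of instruments that agree. When the causal effect varies between individuals, valid instruments estimate different local effects, and the majority rule loses its basis.

We resolve this problem for a continuous exposure. Each individual has an arbitrary dose-response curve and their own additive instrument effects on the exposure, and the two may be arbitrarily dependent. We show that all valid instruments with full support and a monotone first stage identify the same parameter, a population average of individual dose-response slopes. In a broad class of linear contrasts, no other kind of effect is identified. The majority rule therefore survives heterogeneity. With additive direct effects we find the identified set exactly: unless everyone responds to the instruments in the same proportions, the effect is identified even when every instrument is invalid. For linear responses and $L$ discrete instruments, $s$ of them invalid, we compute the largest width of the identified set. It decays exponentially in $L-2s$. For many genetic instruments, all possibly invalid, a closed-form estimator attains the minimax rate $n^{-\min(h^2,1/2)}+L^{-1/2}$ up to subpolynomial factors, where $h^2$ measures the fraction of exposure variance explained by a polygenic score.
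\end{abstract}

\section{INTRODUCTION}
An instrumental variable (IV) reveals the effect of a confounded exposure on an outcome if it (A1) moves the exposure, (A2) affects the outcome only through the exposure, and (A3) is itself unconfounded. In Mendelian randomization (MR) the instruments are genetic variants, and (A2) and (A3) can seldom be verified one variant at a time. Kang, Zhang, Cai and Small (2016) showed that they need not be. In a linear model with a constant effect, all valid instruments give the same answer, so it is enough that a majority be valid.

The constant effect is essential to this argument, and it is doubtful in applications. For example, the effect of the FTO gene on body mass index is weaker in physically active people (Kilpel\"ainen et al.\ 2011), and the effect of body mass on health may well differ for them too. If individual $i$ has causal effect $\beta_i$ and response $\gamma_{ij}$ to instrument $j$, a valid instrument estimates the Wald ratio $E(\gamma_{ij}\beta_i)/E(\gamma_{ij})$. This ratio varies with $j$ and is generally not $E(\beta_i)$. Disagreement among instruments can then reflect invalidity or heterogeneity. Kang et al.\ observed that their identification theorem fails in this setting and listed it first among their open problems. Can invalidity be separated from heterogeneity, and which causal effect can then be learned?

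Most later work keeps the effect constant. This includes the weighted median (Bowden et al.\ 2016; see also Han 2008), the plurality rule (Guo et al.\ 2018), the adaptive Lasso (Windmeijer et al.\ 2019), uniform inference (Kang et al.\ 2022; Guo 2023) and multiple exposures (Mei, Fan and Guo 2026). Kang et al.\ (2025) give a review. Methods based on heteroskedasticity allow every instrument to be invalid, but restrict effect modification by confounders (Lewbel 2012; Tchetgen Tchetgen, Sun and Walter 2021). The recent preprint \emph{On Instrument Selection Under Heterogeneity} (2026) shows that, with a valid majority, the median ratio is some convex average of causal effects.

With an instrument known to be valid, the Wald ratio weights individuals by their response to it (Angrist, Imbens and Rubin 1996; Angrist, Graddy and Imbens 2000). The weights are usually removed by assuming that response and effect are unrelated (Heckman and Vytlacil 1998; Hartwig et al.\ 2023), or that the first stage has a single unobservable (Imbens and Newey 2009; Masten and Torgovitsky 2016). Closest to our work, Masten (2018) identifies the distribution of the slope when both equations are linear with random coefficients and a valid continuous instrument is given. Other features of that model are not identified (Hoderlein, Holzmann and Meister 2017), and a monotone first stage does not identify the average dose-response curve (Hoderlein, Holzmann, Kasy and Meister 2017).

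We make three contributions. First, we give a formula that removes the response weights for arbitrary nonlinear dose-response curves, and we characterize the contrasts for which this is possible. Reweighting the instruments by an amount $u$ shifts an individual's exposure by an unknown multiple of $u$. Integration against $du/u$ is unaffected by that multiple. To our knowledge, this use of the scale invariance of the Hilbert transform is new.

Second, we settle identification with invalid instruments. The majority rule holds, even if invalid instruments act in completely unrestricted ways. With the additive direct effects of Kang et al., their criterion is needed only when all individuals respond to the instruments in the same proportions. Otherwise no valid instrument is needed. For discrete instruments and linear responses we obtain an exact quantitative majority rule.

Third, we construct estimators for many genetic instruments. When all instruments may have additive direct effects, we determine the minimax exponent. It is the same as when all are valid.

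\section{CAUSAL MODEL AND INSTRUMENTAL VARIABLES}
\subsection{Notation}
We observe $n$ independent copies of $(Y,D,Z)$, with outcome $Y\in\R$, exposure $D\in\R$ and instruments $Z\in\R^L$. The potential outcome under exposure $d$ and instruments $z$ is $Y^{(d,z)}$, and $Y=Y^{(D,Z)}$. We write $e_j$ for the $j$th coordinate vector, $Z_V$ for a subvector, and $\|\alpha\|_0$ for the number of nonzero entries of $\alpha$. For a Lipschitz function $m$, let $\|m\|=|m(0)|+\Lip(m)$.

A \emph{population} is a joint law of the observed and latent variables. Two populations are \emph{equivalent} if they give $(Y,D,Z)$ the same law. The \emph{identified set} of a parameter consists of its values over the populations in the model that are equivalent to the true one.

\subsection{Model}
We assume
\begin{equation}\label{model}
D=\xi+\gamma^TZ,\qquad Y^{(d,Z)}=m(d)+Z^T\alpha^*,
\end{equation}
where $\alpha^*\in\R^L$ is fixed and the \emph{type} $U=(\xi,\gamma,m)$ is random, with $E\|m\|<\infty$ and $E\|Z\|_2<\infty$. The dependence among $\xi$, $\gamma$ and the function $m$ is unrestricted. This allows confounding, selection on gains, and gene-environment interaction with unmeasured environments.

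Fix a twice continuously differentiable probability density $g$ with compact support. The target is
\begin{equation}\label{target}
\beta^*=E\int\frac{Y^{(x,Z)}-Y}{x-D}\,g(x)\,dx .
\end{equation}
Imagine resetting each individual's exposure to a random draw from $g$ and recording the change in outcome per unit change in exposure. Then $\beta^*$ is the mean of these slopes, with every individual weighted equally. If $m(d)=\epsilon+\beta d$, then $\beta^*$ is the average causal effect $E(\beta)$ for every $g$. Averages of individual slopes have also been used in difference-in-differences designs (de Chaisemartin et al.\ 2022).

\subsection{Definition of Valid Instruments}
We consider two kinds of invalidity. In both, $V$ is the unknown set of valid instruments and $|V|\ge L-s$.

\begin{definition}
In \emph{Model I} (unrestricted invalidity), $U$ is independent of $Z_V$ given $Z_{V^c}$. By convention $\alpha^*=0$ and $\gamma_j=0$ for $j\notin V$, so that the effects of $Z_{V^c}$ are carried by $U$. In \emph{Model II} (additive direct effects), $U$ is independent of $Z$ and $V=\{j:\alpha_j^*=0\}$.
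\end{definition}

In Model I, an invalid instrument may be confounded, have any direct effect, and modify the effects of the exposure and of the other instruments. In Model II we allow $s=L$. With linear $m$, Model II is the heterogeneous model of Kang et al.\ (2016) without their condition that $\beta$ be independent of $D$ given $Z$. In its place we assume an additive first stage and use full independence rather than mean independence.

\section{ESTIMATION OF CAUSAL EFFECT}
\subsection{An Effect Common to All Valid Instruments}
We begin with continuous instruments and assume
\begin{enumerate}
\item[(a)] $Z$ has a density $f$ that is positive on $\R^L$.
\end{enumerate}
For $v\in\R^L$ and $u\in\R$, put
\[
\Lambda_u=\frac{f(Z-uv)}{f(Z)},\qquad \tilde g(d)=\int_0^\infty\{g(d-y)-g(d+y)\}\frac{dy}{y}.
\]
Up to a constant, $\tilde g$ is the Hilbert transform of $g$. Define two functionals of the observed law,
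\begin{align*}
\theta(v)&=E\{Y\tilde g(D)\}+\int_0^\infty E\{Yg(D)(\Lambda_u-\Lambda_{-u})\}\frac{du}{u},\\
\kappa(v)&=\int_{-\infty}^\infty E\{g(D)\Lambda_u\}\,du .
\end{align*}

\begin{theorem}[A common effect]\label{t:common}
Assume (a) and $v^T\gamma>0$ almost surely.
\begin{enumerate}
\item[(i)] In Model I, $\theta(v)=\beta^*$ whenever $v$ is supported on $V$.
\item[(ii)] In Model II, $\kappa(v)=E(1/v^T\gamma)$. If this is finite, then $\theta(v)=\beta^*+\kappa(v)\,v^T\alpha^*$.
\end{enumerate}
\end{theorem}

One might prefer another target. Consider the general contrast
\[
\beta_\omega=E\int\frac{Y^{(x,Z)}-Y}{x-D}\,\omega(x,D)\,dx,
\]
where $\omega$ is continuous, Lipschitz in $d$ uniformly in $x$, and satisfies $\int|\omega(x,d)|dx\le C(1+|d|)$. The choice $\omega=(x-d)g(x)$ gives the change in mean outcome when the exposure is drawn from $g$. The choice $\omega=g(x-d)$ gives the mean slope under a random shift of the exposure. The next theorem shows that neither is identified.

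\begin{theorem}[No other effect]\label{t:only}
Fix a law of $Z$ satisfying (a). Consider the populations in which all instruments are valid, all $\gamma_j>0$, and $E\{\|m\|(1+|D|)\}<\infty$. Then $\beta_\omega$ is identified throughout this class if and only if $\omega(x,d)$ does not depend on $d$.
\end{theorem}

\subsection{Identifiability With Invalid Instruments}
Because the valid instruments now agree, they can outvote the others.

\begin{corollary}[Majority rule]\label{c:maj}
Assume (a) and Model I with $\gamma_j>0$ for $j\in V$. If $s<L/2$, then $\beta^*$ is the median of $\theta(e_1),\dots,\theta(e_L)$, with any undefined entry set to zero. If $s\ge L/2$, then $\beta^*$ is not identified in some populations.
\end{corollary}

Much more is true in Model II. Assume
\begin{enumerate}
\item[(b)] $\gamma_j>0$ and $E\{(1+|\xi|)/\gamma_j\}<\infty$ for $j=1,\dots,L$.
\end{enumerate}
For $v\neq0$ with nonnegative entries, let $\gamma^*(v)=1/\kappa(v)$ and $\Gamma^*(v)=\theta(v)/\kappa(v)$. Theorem \ref{t:common} gives
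\begin{equation}\label{reduced}
\Gamma^*(v)=v^T\alpha^*+\gamma^*(v)\beta^* .
\end{equation}
Let $\gamma^*$ and $\Gamma^*$ be the vectors with entries $\gamma^*(e_j)$ and $\Gamma^*(e_j)$. Then $\Gamma^*=\alpha^*+\gamma^*\beta^*$. This is the moment equation of Kang et al., with harmonic means in place of first-stage regression coefficients.

\begin{theorem}[Identified set]\label{t:set}
Consider Model II with (a), (b) and $\|\alpha^*\|_0\le s$, where $0\le s\le L$.
\begin{enumerate}
\item[(i)] We have $\gamma^*(e_j+e_k)\ge\gamma_j^*+\gamma_k^*$, with equality if and only if $\gamma_j/\gamma_k$ is almost surely constant. If the inequality is strict for some pair, then $\beta^*$ and $\alpha^*$ are identified for every $s$, and
\begin{equation}\label{three}
\beta^*=\frac{\Gamma^*(e_j+e_k)-\Gamma_j^*-\Gamma_k^*}{\gamma^*(e_j+e_k)-\gamma_j^*-\gamma_k^*}.
\end{equation}
\item[(ii)] If equality holds for all pairs, the identified set of $\beta^*$ is $\{b:\|\Gamma^*-b\gamma^*\|_0\le s\}$.
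\end{enumerate}
\end{theorem}

The set in (ii) is a single point exactly when the consistency criterion of Kang et al.\ holds. The observed law determines which case applies. For linear responses, valid instruments have equal Wald ratios in case (ii). Thus whenever heterogeneity makes valid instruments disagree, it also makes the majority rule unnecessary.

As an example, let $L=2$. Half of the population has $\gamma=(1,3)$ and slope $0$, and half has $\gamma=(3,1)$ and slope $4$. If both instruments are valid, their Wald ratios are $3$ and $1$. Here $\gamma_1^*=\gamma_2^*=3/2$ and $\gamma^*(e_1+e_2)=4$. For any direct effects, $\Gamma_j^*=3+\alpha_j^*$ and $\Gamma^*(e_1+e_2)=8+\alpha_1^*+\alpha_2^*$. Formula \eqref{three} returns the average effect $2$.

\subsection{Identifiability With Discrete Instruments}
Genotypes violate (a). Suppose instead that $Z$ has a fixed law with support $\prod_j\{0,\dots,q_j\}$. Consider Model I with $m(d)=\epsilon+\beta d$ and $|\beta|\le B$, where $\xi$ and $\epsilon$ have moments of all orders. Let $G_j$ be nonempty compact sets not containing $0$, and assume $\gamma_j\in G_j$ for $j\in V$. Define
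\[
\rho_j=\min\Big\{\max_{a\in G_j}|P(a)|:\ P\text{ a polynomial},\ \deg P\le q_j,\ P(0)=1\Big\}.
\]

\begin{theorem}[Quantitative majority rule]\label{t:width}
In this model, the supremum over populations of the diameter of the identified set of $E(\beta)$ equals
\[
2B\max_{|S|=(L-2s)_+}\ \prod_{j\in S}\rho_j ,
\]
where an empty product is $1$.
\end{theorem}

If the first stage is homogeneous, then $\rho_j=0$ and we recover the majority rule. If $G_j$ is a multiple of $[1-\rho,1+\rho]$ with $\rho<1$, then $\rho_j=\rho$ for a binary instrument and $\rho_j=\rho^2/(2-\rho^2)$ for a three-valued genotype. For instance, take ten genotypes, up to three of them invalid, with allele effects that vary threefold between individuals. The diameter is then at most $2B/7^4=2B/2401$. Three-valued genotypes do not even require monotonicity: $G_j=\{a:c\le|a|\le c'\}$ gives $\rho_j=(c'^2-c^2)/(c'^2+c^2)<1$.

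\subsection{Estimation With Many Genetic Instruments}
We return to nonlinear responses and let $L\ge3$ be large, possibly larger than $n$. We drop (a) and (b). For a constant $K\ge2$ such that $g$ vanishes outside $[-K,K]$, we assume
\begin{enumerate}
\item[(c)] the $Z_j$ are independent with known laws, mean $0$, variance $1$ and $|Z_j|\le K$;
\item[(d)] $\|\gamma\|_\infty\le K/\sqrt L$, $\|\alpha^*\|_2\le K$, $E(\|m\|^2\mid\xi,\gamma)\le K^2$, and $Ee^{\lambda D}\le Ke^{\lambda^2/2}$ for $|\lambda|\le2\log L$.
\end{enumerate}
A \emph{score} is a prespecified vector $v$ with $\|v\|_2=1$ and $\|v\|_\infty\le K/\sqrt L$. It has \emph{strength} $h\in(0,1)$ if $v^T\gamma\ge h$ almost surely. The signs of the single coordinates $\gamma_j$ are free. If $D$ is standardized and $v^T\gamma=h$ for everyone, then $h^2$ is the first-stage $R^2$ of the polygenic score $v^TZ$.

We replace the shift of $Z$ by an exponential tilt. From now on $\Lambda_u=e^{uv^TZ}/Ee^{uv^TZ}$. With $\tau=\log L$, put
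\[
W_v=Y\tilde g(D)+Yg(D)\int_0^\tau(\Lambda_u-\Lambda_{-u})\frac{du}{u},\qquad
Q_v=g(D)\int_{-\tau}^\tau\Lambda_u\,du .
\]
Split the sample into $J\le n$ blocks of size $\lfloor n/J\rfloor$. Let $\hat\theta(v)$ and $\hat\kappa(v)$ be the medians of the block means of $W_v$ and $Q_v$. Set $\hat\gamma=1/\hat\kappa$ and $\hat\Gamma=\hat\theta/\hat\kappa$.

For Model II, take two orthogonal scores $v,w$ and a small angle $\varphi$. Put $v_\pm=v\cos\varphi\pm w\sin\varphi$ and
\begin{equation}\label{est}
\hat\beta_{\rm II}=\frac{2\hat\Gamma(v)\cos\varphi-\hat\Gamma(v_+)-\hat\Gamma(v_-)}{2\hat\gamma(v)\cos\varphi-\hat\gamma(v_+)-\hat\gamma(v_-)},
\end{equation}
truncated to $[-K,K]$ and set to zero if undefined. This requires only three polygenic scores and one-dimensional integrals. No instruments are selected.

For Model I with $s<L/2$, fix a score $v_S$ supported on $S$ for each set $S$ of size $L-2s$. Choose the set $\hat V$ of size $L-s$ for which the values $\{\hat\theta(v_S):S\subseteq\hat V\}$ have the smallest range. Let $\hat\beta_{\rm I}$ be the midpoint of that range. The search over subsets is in the spirit of Kang et al.\ (2022).

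\subsection{Estimation Performance}
\begin{theorem}[Upper bounds]\label{t:upper}
Assume (c) and (d). Fix $\eta\in(0,1/2]$ with $\eta<h^2$, and let
\[
r=(J/n)^{\eta}+(\log L)^3/\sqrt L .
\]
\begin{enumerate}
\item[(i)] In Model II with $s=L$, suppose that $v$ has strength $h$ and $\Var(w^T\gamma/v^T\gamma)\ge\delta>0$. If $\varphi>0$ is small enough in terms of $(K,h,\eta)$, then $|\hat\beta_{\rm II}-\beta^*|\le Cr$ with probability at least $1-6e^{-J/8}$.
\item[(ii)] In Model I, suppose that $v_S$ has strength $h$ whenever $S\subseteq V$. Then $|\hat\beta_{\rm I}-\beta^*|\le Cr$ with probability at least $1-\binom Ls e^{-J/8}$.
\end{enumerate}
The constant $C$ depends only on $K,g,h,\eta$ and, in (i), on $\delta$ and $\varphi$.
\end{theorem}

The variance condition in (i) is the quantitative form of case (i) of Theorem \ref{t:set}. In (ii), the choice $J=8L$ gives consistency when $L\to\infty$ and $L/n\to0$, for any fixed fraction of invalid instruments below one half. Neither part requires direct effects to be separated from zero.

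\begin{theorem}[Lower bound]\label{t:lower}
Let $L$ be even, let the $Z_j$ be independent random signs, and let $v_j=L^{-1/2}$ and $w_j=(-1)^jL^{-1/2}$. Let $\delta\le(1-h^2)/(4h^2)$ and $\eta'>h^2$. There is $c>0$, free of $n$ and $L$, with the following property. For every estimator $\hat\beta$, some population satisfying the conditions of Theorem \ref{t:upper}(i), with $\alpha^*=0$, has
\[
P\big\{|\hat\beta-\beta^*|\ge c\,(n^{-\eta'}+n^{-1/2}+L^{-1/2})\big\}\ge1/4 .
\]
\end{theorem}

The minimax rate in this class is therefore $n^{-\min(h^2,1/2)+o(1)}+L^{-1/2+o(1)}$, whether all instruments are valid or none is. The sampling error has the parametric order if $h^2>1/2$ and is polynomially larger if $h^2<1/2$. A similar dependence on relative tails is known for inverse density weighting (Lewbel 2000; Khan and Tamer 2010).

\section{DISCUSSION}
Constant effects are not needed to learn from instruments of unknown validity. If instruments act additively on each individual's exposure, the valid ones share a target that weights all individuals equally. A valid majority then protects against arbitrary invalidity, and heterogeneity in the first stage protects against additive direct effects.

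The results have limits. All of them use the additive first stage, and those that dispense with valid instruments also use constant direct effects. The rate is slow when $h^2$ is small. Theorem \ref{t:lower} shows that this cannot be avoided for nonlinear responses, but we have not determined the rate for linear responses. Finally, $\hat\beta_{\rm I}$ searches over subsets, and we do not claim that its dependence on $s$ is optimal.

\appendix
\section{Proofs}
Throughout, $a=v^T\gamma$ unless stated otherwise, and the constants $c,C>0$ may change from line to line.

\subsection{Proof of Theorem \ref{t:common}}
Let $F=mg$. Split the integral on the left at $d$ and substitute $x=d\pm ua$. For every $d$ and every $a>0$,
\begin{equation}\label{path}
\int\frac{m(x)-m(d)}{x-d}g(x)\,dx=m(d)\tilde g(d)+\int_0^\infty\{F(d+ua)-F(d-ua)\}\frac{du}{u}.
\end{equation}
We have $|\tilde g(d)|\le C/(1+|d|)$. The last integral, taken with absolute values, is at most $2\Lip(F)+\int|F|\le C\|m\|$. Hence Fubini's theorem applies when we take expectations at $d=D$. Also,
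\begin{equation}\label{harm}
\int_{-\infty}^\infty g(D+ua)\,du=1/a .
\end{equation}
Define
\[
\Phi_0(u)=E\big[g(D+ua)\{m(D+ua)+(Z+uv)^T\alpha^*\}\big].
\]
Apply \eqref{path} to the function $m+Z^T\alpha^*$, and apply \eqref{harm} to the term containing $uv^T\alpha^*$. This gives
\begin{equation}\label{ideal}
E\{Y\tilde g(D)\}+\int_0^\infty\{\Phi_0(u)-\Phi_0(-u)\}\frac{du}{u}=\beta^*+v^T\alpha^*E(1/a),
\end{equation}
with the last term absent in Model I. Assumption (a) has not yet been used.

In either model, the conditional law of $U$ given $Z=z$ is unchanged when $z$ moves in the direction $v$. Under (a), a change of variables therefore gives $E\{H(U,Z)\Lambda_u\}=EH(U,Z+uv)$ whenever the right side exists. Thus $E\{Yg(D)\Lambda_u\}=\Phi_0(u)$ and $E\{g(D)\Lambda_u\}=Eg(D+ua)$. Now use \eqref{ideal} and \eqref{harm}. \qed

\subsection{Proof of Theorem \ref{t:only}}
If $\omega$ depends only on $x$, it is an $L^1$ limit of linear combinations of admissible densities $g$. Since $|\beta_\omega|\le E\|m\|\int|\omega|$, Theorem \ref{t:common} identifies $\beta_\omega$.

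For the converse, fix $c_1,c_2>0$ and let $T=\sum_jZ_j$. Independently of $Z$ and of each other, draw $k$ uniformly from $\{1,2\}$, $\xi$ from the standard normal density $\phi$, and $e$ uniformly from $(0,1)$. Let $D=\xi+c_kT$. For a smooth, compactly supported $\psi$ on $\R^2$, put
\[
b_k(\xi,x)=(-1)^k\,\psi\big(x,(x-\xi)/c_k\big)/\phi(\xi),
\]
and scale $\psi$ so that $|b_k|\le1/2$. Let $m(x)$ be the $e$-quantile of the density $\{1+y\,b_k(\xi,x)\}/2$ on $y\in[-1,1]$. This density is at least $1/4$, so $\|m\|$ is bounded. Given $Z$ with $T=t$, the density of $(D,Y)$ at $(x,y)$ is
\[
\tfrac14\sum_{k=1}^2\{\phi(x-c_kt)+(-1)^ky\,\psi(x,t)\},
\]
which does not depend on $\psi$. When $\psi=0$, $m$ is constant and $\beta_\omega=0$. So identification forces $\beta_\omega=0$ for every $\psi$.

To compute $\beta_\omega$, restrict its inner integral to $|x-D|>\varepsilon$ and let $\varepsilon\to0$. The term involving $Y$ vanishes because $E(Y\mid D)=0$. In the other term use $E\{m(x)\mid k,\xi\}=b_k(\xi,x)/3$ and substitute $\xi=x-c_kt$. The result is
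\[
\frac16\sum_k(-1)^kE\iint_{|t-T|>\varepsilon/c_k}\psi(x,t)\,\frac{\omega\big(x,x-c_k(t-T)\big)}{t-T}\,dt\,dx .
\]
Write $\omega(x,x-y)=\omega(x,x)+yR_x(y)$, where $R$ is bounded and is continuous off $y=0$. The part with $\omega(x,x)$ converges boundedly to a principal value that does not depend on $k$, so it cancels. Hence
\[
6\beta_\omega=\iint\psi(x,t)\sum_k(-1)^kc_k\,ER_x\big(c_k(t-T)\big)\,dt\,dx .
\]
The expectations are continuous in $(x,t)$, since $T$ has a density. As $\psi,c_1,c_2$ are arbitrary, $c\,ER_x(c(t-T))$ does not depend on $c>0$. It tends to zero with $c$, so it vanishes identically. Taking $t=y/c$ gives $ER_x(y-cT)=0$, and letting $c\to0$ gives $R_x(y)=0$ for $y\ne0$. Thus $\omega(x,d)=\omega(x,x)$. \qed

\subsection{Proof of Corollary \ref{c:maj}}
If $s<L/2$, more than half of the $\theta(e_j)$ equal $\beta^*$ by Theorem \ref{t:common}. Otherwise choose $A$ with $|A|,|A^c|\le s$, and let $D=\sum_jZ_j$ and $Y=\sum_{j\in A}Z_j$. These data arise from effect $0$ with $A$ invalid, and from effect $1$ with $A^c$ invalid. \qed

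\subsection{Proof of Theorem \ref{t:set}}
For every $t$,
\[
\frac1{\gamma_j+\gamma_k}\le\frac{t^2}{\gamma_j}+\frac{(1-t)^2}{\gamma_k},
\]
with equality exactly when $t=\gamma_j/(\gamma_j+\gamma_k)$. Taking expectations with $t=\gamma_j^*/(\gamma_j^*+\gamma_k^*)$ gives the inequality in (i) and its equality case. Subtracting \eqref{reduced} at $e_j$ and at $e_k$ from \eqref{reduced} at $e_j+e_k$ gives \eqref{three}. Then $\alpha^*=\Gamma^*-\gamma^*\beta^*$.

In case (ii), \eqref{reduced} shows that the identified set lies in the stated set. Moreover, $\gamma=\zeta\gamma^*$ for a positive random variable $\zeta$ with $E(1/\zeta)=1$. Given $b$ in the stated set, replace $\alpha^*$ by $\Gamma^*-b\gamma^*$ and replace $m$ by
\[
m(d)+(b-\beta^*)(d-\xi)/\zeta .
\]
By (b) the new population is in the model. Since $(D-\xi)/\zeta=Z^T\gamma^*$, the observed variables are unchanged. Its effect \eqref{target} is $b$. \qed

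\subsection{Proof of Theorem \ref{t:width}}
\emph{Upper bound.} The valid sets of two equivalent populations share a set $S$ of size $(L-2s)_+$. In both populations, $U$ is independent of $Z_S$ given $Z_{S^c}$. We read off leading coefficients of conditional moments, as is usual in random coefficient models (Beran and Hall 1992; Masten 2018).

Let $k\ne0$ be a multi-index on $S$ with $k_j\le q_j$. For fixed $z_{S^c}$, the function $E(YD^{|k|-1}\mid Z=z)$ is a polynomial in $z_S$ of degree at most $|k|$. Its part of degree $|k|$ is $E\{\beta(\gamma_S^Tz_S)^{|k|}\mid z_{S^c}\}$. Its mixed forward difference of order $k$ at $z_S=0$ is therefore $|k|!\,E(\beta\prod_j\gamma_j^{k_j}\mid z_{S^c})$. So the two populations have the same $E(\beta\prod_j\gamma_j^{k_j})$. If $P_j$ attains $\rho_j$, they have the same value of
\[
E\Big[\beta\Big\{1-\prod_{j\in S}P_j(\gamma_j)\Big\}\Big].
\]
In each population this value is within $B\prod_{j\in S}\rho_j$ of $E(\beta)$.

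\emph{Lower bound.} Fix $S$ of size $(L-2s)_+$ with $\rho_j>0$ for all $j\in S$. We first build a signed mixture of types that behaves as if it did not respond to $Z_S$.

On polynomials of degree at most $q_j$, with the maximum norm on $G_j$, the functional $P\mapsto P(0)$ has norm $1/\rho_j$. A linear functional on an $N$-dimensional subspace of $C(G_j)$ is a combination of at most $N$ point evaluations whose absolute coefficients sum to its norm (Rivlin and Shapiro 1961). Thus $P(0)=\sum_a\nu_j(a)P(a)$ with nodes $a\in G_j$ and $\sum_a|\nu_j(a)|=1/\rho_j$. Since $0\notin G_j$, there must be exactly $q_j+1$ nodes, and the $\nu_j(a)$ are Lagrange weights. Define
\[
\nu_j(a;\lambda)=\prod_{a'\ne a}\frac{1-e^{i\lambda a'}}{e^{i\lambda a}-e^{i\lambda a'}} .
\]
This extends smoothly to $\lambda=0$ with value $\nu_j(a)$. By Lagrange interpolation, $\sum_a\nu_j(a;\lambda)e^{i\lambda az}=1$ for small $\lambda$ and $z=0,\dots,q_j$. For a vector of nodes $a=(a_j)_{j\in S}$, let $\nu(a;\lambda)=\prod_j\nu_j(a_j;\lambda)$ and $\nu(a)=\nu(a;0)$.

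Let $p$ be a Schwartz probability density on $\R^2$ whose characteristic function $\hat p$ has compact support, and let $p_\sigma(x)=\sigma^{-2}p(x/\sigma)$. For large $\sigma$ and $b=\pm B$, define real Schwartz functions $f_{a,b}$ by
\[
\hat f_{a,b}(\lambda_1,\lambda_2)=\nu(a;\lambda_1+b\lambda_2)\,\hat p(\sigma\lambda_1,\sigma\lambda_2).
\]
Taking Fourier transforms shows that, for every $z_S$ in the support,
\begin{equation}\label{mimic}
\sum_af_{a,b}\big(x-(a^Tz_S)(1,b)\big)=p_\sigma(x).
\end{equation}
For fixed $y$, $\|f_{a,b}(\cdot+y)-\nu(a)p_\sigma\|_{L^1}\to0$ as $\sigma\to\infty$. Indeed, after rescaling by $\sigma$, the Fourier transform of the difference has fixed compact support and tends to zero with all its derivatives.

Partition $S^c$ into sets $A_+$ and $A_-$ of size at most $s$. Fix $c_j\in G_j$ and put $\ell_\pm=\sum_{j\in A_\pm}c_jz_j$. Let an individual with label $(a,b,x)$ have slope $b$ and
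\[
(D,Y)=x+(a^Tz_S+\ell_++\ell_-)(1,b).
\]
Put $f^z_{a,\pm B}(x)=f_{a,\pm B}\big(x\pm(0,2B\ell_\mp)\big)$. Let $r_{a,b}(x)$ be the maximum, over the finitely many $z$, of the negative part of $f^z_{a,b}(x)$. In population $\pm$, give the labels the conditional density
\[
\big\{r_{a,b}(x)+1(b=\pm B)f^z_{a,b}(x)\big\}/N_\sigma\quad\text{given }Z=z,
\qquad N_\sigma=1+\sum_{a,b}\int r_{a,b}.
\]
This is a probability density with all moments. It depends on $z$ only through $z_{A_\mp}$, so $S\cup A_\pm$ is valid in population $\pm$.

The terms $r_{a,b}$ contribute equally to the two laws of $(D,Y)$ given $z$. By \eqref{mimic}, the other terms contribute, in both populations, $p_\sigma/N_\sigma$ shifted by $(\ell_++\ell_-,\,B\ell_+-B\ell_-)$. The populations are therefore equivalent. Their mean slopes differ by $2B/N_\sigma$. Since $\sum_a\nu(a)=1$,
\[
N_\sigma\to1+2\sum_a\nu(a)^-=\sum_a|\nu(a)|=\prod_{j\in S}\rho_j^{-1},
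\]
which proves the lower bound. \qed

\subsection{Proof of Theorem \ref{t:upper}}
We use two standard facts about independent centered variables $X_j$. The $L^1$-Wasserstein distance between $\sum_jX_j$ and the normal law with the same variance $\sigma^2$ is at most $C\sum_jE|X_j|^3/\sigma^2$ (Chen, Goldstein and Shao 2011). For $1\le p\le2$, $E|\sum_jX_j|^p\le2\sum_jE|X_j|^p$ (von Bahr and Esseen 1965).

In this proof, $\kappa(v)$ denotes $E(1/a)$ and $\theta(v)$ denotes $\beta^*+\kappa(v)v^T\alpha^*$. Let $p=1/(1-\eta)\in(1,2]$.

\begin{lemma}\label{l:main}
Let $v$ be a score of strength $h$, supported on $V$ in the case of Model I. Then $E|W_v|^p+E|Q_v|^p\le C$ and
\[
|EW_v-\theta(v)|+|EQ_v-\kappa(v)|\le C\tau^3/\sqrt L .
\]
\end{lemma}

\begin{proof}
In Model I only $Z_V$ enters, and by (c) it is independent of $U$. So in both models we may treat $Z$ and $U$ as independent. Put $\varepsilon=L^{-1/2}$ and $T=v^TZ$, and note that $h\le a\le K$. The cumulant generating functions of the $Z_j$ have uniformly bounded second and third derivatives.

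\emph{Moments.} For $|u|\le1$, differentiation in $u$ gives $|\Lambda_u-1|\le C|u|e^{2|T|}$. Both $T$ and $Z^T\alpha^*$ are sub-Gaussian, and $|Yg(D)|+|Y\tilde g(D)|\le C(\|m\|+|Z^T\alpha^*|)$. Hence $\|Y\tilde g(D)\|_{L^2}\le C$ and
\begin{equation}\label{small}
\|Yg(D)(\Lambda_u-1)\|_{L^2}\le C|u|\qquad(|u|\le1).
\end{equation}
Now let $0\le u\le\tau$ and $\lambda=hpu$. If $\|x\|_\infty\le C\tau\varepsilon$, then $\log Ee^{x^TZ}=\|x\|_2^2/2+O(1)$, because $\tau^3\varepsilon$ is bounded. Apply this to $uv$, $-\lambda\gamma$ and $puv-\lambda\gamma$. Using $a\ge h$ and $p(p-1)=p^2\eta$, we get
\[
E(e^{-\lambda D}\Lambda_u^p\mid U)\le C\,E(e^{-\lambda D}\mid U)\exp(p^2u^2\eta/2-\lambda^2).
\]
Given $U$, the weight $e^{-\lambda D}\Lambda_u^p$ is proportional to an exponential tilt of $Z$ by a vector of norm $O(u)$. Under this tilt the coordinates remain independent, and $Z^T\alpha^*$ has second moment at most $C(1+u^2)$. Since $1(|D|\le K)\le e^{\lambda(K-D)}$, condition (d) yields
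\begin{align*}
E\{(1+|Y|)^pg(D)^p\Lambda_u^p\}&\le C(1+u^2)\exp\{\lambda K-p^2u^2(h^2-\eta)/2\}\\
&\le Ce^{-cu^2}.
\end{align*}
Negative $u$ is symmetric. Minkowski's inequality and \eqref{small} give the moment bounds.

\emph{Bias.} Let $E_u$ denote expectation over $Z$ with weight $\Lambda_u$, for fixed $U$. Under $E_u$ the $Z_j$ are independent, with means $uv_j+O(u^2\varepsilon^2)$ and variances $1+O(|u|\varepsilon)$. So $D$ has mean $\xi+ua+O(u^2\varepsilon)$ and standard deviation $\|\gamma\|_2+O(|u|\varepsilon)$. Its summands $\gamma_jZ_j$ are $O(\varepsilon)$. Normal approximation under $E_u$ and under $E_0$ gives, for every Lipschitz $F$,
\begin{equation}\label{shift}
|E_uF(D)-E_0F(D+ua)|\le C\Lip(F)(1+u^2)\varepsilon .
\end{equation}
Next expand $g$ around $D-\gamma_j(Z_j-E_uZ_j)$, which is independent of $Z_j$. This gives
\[
E_u\{Z_jg(D)\}=\gamma_jE_ug'(D)+uv_jE_ug(D)+O\{(1+u^2)\varepsilon^2\}.
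\]
Likewise $E_0\{Z_jg(D+ua)\}=\gamma_jE_0g'(D+ua)+O(\varepsilon^2)$. Multiply both by $\alpha_j^*$ and sum, using $\|\alpha^*\|_1\le K/\varepsilon$. Then apply \eqref{shift} to $mg$, $g$ and $g'$, and average over $U$. With $\Phi(u)=E\{Yg(D)\Lambda_u\}$ and $\Phi_0$ as in \eqref{ideal}, we obtain
\[
|\Phi(u)-\Phi_0(u)|\le C(1+|u|^3)\varepsilon .
\]
For $|u|\le1$ this difference is also at most $C|u|$. This follows from \eqref{small}, from $\Phi(0)=\Phi_0(0)$, and from the Lipschitz continuity of $\Phi_0$ on $[-1,1]$. Its integral against $du/|u|$ over $[-\tau,\tau]$ is thus at most $C\varepsilon\{\log(1/\varepsilon)+\tau^3\}\le C\varepsilon\tau^3$.

It remains to bound the part of the integral in \eqref{ideal} with $u>\tau$. We have
\[
\int_{|u|>\tau}g(D+ua)\,du\le h^{-1}1(|D|\ge h\tau-K).
\]
By the Cauchy--Schwarz inequality and (d), that part is at most $CP(|D|\ge h\tau-K)^{1/2}\le Ce^{-c\tau^2}\le C\varepsilon$. Identity \eqref{ideal} now gives the bound for $W_v$. The bound for $Q_v$ follows from \eqref{harm}, from \eqref{shift} with $F=g$, and from the same tail estimate.
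\end{proof}

By the lemma, the von Bahr--Esseen inequality and Markov's inequality, each block mean is within $C(J/n)^\eta$ of its expectation with probability at least $3/4$. By Hoeffding's inequality, each of the bounds
\begin{equation}\label{mom}
|\hat\theta(v)-\theta(v)|\le Cr,\qquad|\hat\kappa(v)-\kappa(v)|\le Cr
\end{equation}
fails with probability at most $e^{-J/8}$.

(i) Take $\varphi$ so small that $K\tan\varphi\le h/2$ and $(h\cos\varphi-K\sin\varphi)^2>\eta$. Then \eqref{mom} also applies to $v_\pm$, with $2K$ in place of $K$. Since $v_++v_-=2v\cos\varphi$, the direct effects cancel, and the population version of \eqref{est} equals $\beta^*$.

We bound its denominator from below. Let $\tilde E$ be expectation with weight proportional to $1/a$, and let $y_\pm=1\pm(w^T\gamma/a)\tan\varphi\in[1/2,3/2]$. The denominator is
\[
\frac{\cos\varphi}{\kappa(v)}\sum_\pm\Big\{\tilde Ey_\pm-\frac1{\tilde E(1/y_\pm)}\Big\}.
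\]
With $\bar y=\tilde Ey$, we have $\tilde E(1/y)-1/\bar y=\tilde E\{(y-\bar y)^2/(y\bar y^2)\}$. The normalized weight is at least $h/K$, so the denominator is at least $c\delta\tan^2\varphi$. The three values of $\theta$, $\kappa$ and $1/\kappa$ are bounded. Hence \eqref{est} is a Lipschitz function of its six inputs on a neighborhood of fixed radius around their targets. This proves (i) when $r$ is below a small constant. For larger $r$ it follows from the truncation, because $|\beta^*|\le K$.

(ii) Fix $V_0\subseteq V$ of size $L-s$. It contains at most $\binom Ls$ sets $S$ of size $L-2s$, and $\theta(v_S)=\beta^*$ for each. With the stated probability, all their estimates are within $Cr$ of $\beta^*$. The range for $\hat V$ is then at most $2Cr$. Some such $S$ lies in $\hat V\cap V_0$, so $|\hat\beta_{\rm I}-\beta^*|\le2Cr$. \qed

\subsection{Proof of Theorem \ref{t:lower}}
With probability $1/2$, let $\gamma=hv$ and $\xi\sim N(0,1-h^2)$. Otherwise let $\gamma=hv+\sqrt{1-h^2}\,w$ and $\xi=0$. Then $v^T\gamma=h$, $Ee^{\lambda D}\le e^{\lambda^2/2}$ and $\Var(w^T\gamma/v^T\gamma)=(1-h^2)/(4h^2)$. Put $T=v^TZ$, and note that $P(0\le T\le2)\ge3/8$.

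We give three pairs of laws for $m$, all satisfying (d). Within each pair the sample laws have total variation distance at most $1/2$. By Le Cam's two-point argument, it suffices to separate the values of $\beta^*$ by the three rates in turn.

First, compare $m(x)=e$ with $m(x)=e+x/(2\sqrt n)$, where $e$ is an independent standard normal variable. The Kullback--Leibler divergence between the sample laws is $1/8$, and the effects differ by $1/(2\sqrt n)$.

Second, let $I=1(t<\xi\le t+1)$, where $t=K+1+t_0$ and $t_0^2=2h^2(1-h^2)\log(2n)$. Compare $m=0$ with $m(x)=-I\min\{1,(K+1-x)_+\}$. The outcomes differ only if $\xi>t$ and $hT<-t_0$. This has probability at most
\[
\exp\Big\{-\frac{t_0^2}{2(1-h^2)}-\frac{t_0^2}{2h^2}\Big\}=\frac1{2n}.
\]
The second curve is nondecreasing. When $I=1$ and $0\le T\le2$, its slope in \eqref{target} is at least $1/(t+K+3)$. So its effect is at least
\[
\frac ct\exp\Big\{-\frac{(t+1)^2}{2(1-h^2)}\Big\}\ge cn^{-\eta'} .
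\]

Third, define $I$ in the same way with a large constant $t$. Compare $m=0$ with $m(x)=I\operatorname{dist}(x,\xi+2hL^{-1/2}\mathbb Z)$. Since $L$ is even, $Y=0$ under both. When $I=1$, the second curve is symmetric about $D$, so the inner integral in \eqref{target} equals
\[
\int_0^\infty m(D+y)\{g(D+y)-g(D-y)\}\frac{dy}y .
\]
This is at most $CL^{-1/2}$ in absolute value. Because $g$ is a bounded density with compact support, $\int mg\ge cL^{-1/2}$. So for $D>K$ the integral is at most $-cL^{-1/2}/(D+K)$. Its mean given $I=1$ is therefore at most
\[
L^{-1/2}\Big\{-\frac{c}{t+K+3}+Ce^{-(t-K)^2/2}\Big\},
\]
with $c$ and $C$ free of $t$. For a large enough constant $t$, the effects differ by at least a constant times $L^{-1/2}$. \qed

\section*{REFERENCES}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Angrist, J. D., Graddy, K., and Imbens, G. W. (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. \emph{Rev. Econ. Stud.} 67.

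Angrist, J. D., Imbens, G. W., and Rubin, D. B. (1996). Identification of causal effects using instrumental variables. \emph{J. Amer. Statist. Assoc.} 91.

Beran, R., and Hall, P. (1992). Estimating coefficient distributions in random coefficient regressions. \emph{Ann. Statist.} 20.

Bowden, J., Davey Smith, G., Haycock, P. C., and Burgess, S. (2016). Consistent estimation in Mendelian randomization with some invalid instruments using a weighted median estimator. \emph{Genet. Epidemiol.} 40.

Chen, L. H. Y., Goldstein, L., and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

de Chaisemartin, C., D'Haultf\oe uille, X., et al.\ (2022). Difference-in-differences for continuous treatments and instruments with stayers. arXiv:2201.06898.

Guo, Z. (2023). Causal inference with invalid instruments: post-selection problems and a solution using searching and sampling. \emph{J. R. Stat. Soc. B} 85.

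Guo, Z., Kang, H., Cai, T. T., and Small, D. S. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. \emph{J. R. Stat. Soc. B} 80.

Han, C. (2008). Detecting invalid instruments using $L_1$-GMM. \emph{Econ. Lett.} 101.

Hartwig, F. P., Wang, L., Davey Smith, G., and Davies, N. M. (2023). Average causal effect estimation via instrumental variables: the no simultaneous heterogeneity assumption. \emph{Epidemiology} 34.

Heckman, J., and Vytlacil, E. (1998). Instrumental variables methods for the correlated random coefficient model. \emph{J. Hum. Resour.} 33.

Hoderlein, S., Holzmann, H., Kasy, M., and Meister, A. (2017). Corrigendum: Instrumental variables with unrestricted heterogeneity and continuous treatment. \emph{Rev. Econ. Stud.} 84.

Hoderlein, S., Holzmann, H., and Meister, A. (2017). The triangular model with random coefficients. \emph{J. Econometrics} 201.

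Imbens, G. W., and Newey, W. K. (2009). Identification and estimation of triangular simultaneous equations models without additivity. \emph{Econometrica} 77.

Kang, H., Guo, Z., Liu, Z., and Small, D. (2025). Identification and inference with invalid instruments. \emph{Annu. Rev. Stat. Appl.} 12.

Kang, H., Lee, Y., Cai, T. T., and Small, D. S. (2022). Two robust tools for inference about causal effects with invalid instruments. \emph{Biometrics} 78.

Kang, H., Zhang, A., Cai, T. T., and Small, D. S. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. \emph{J. Amer. Statist. Assoc.} 111.

Khan, S., and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78.

Kilpel\"ainen, T. O., et al.\ (2011). Physical activity attenuates the influence of FTO variants on obesity risk. \emph{PLoS Med.} 8.

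Lewbel, A. (2000). Semiparametric qualitative response model estimation with unknown heteroscedasticity or instrumental variables. \emph{J. Econometrics} 97.

Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. \emph{J. Bus. Econ. Stat.} 30.

Masten, M. A. (2018). Random coefficients on endogenous variables in simultaneous equations models. \emph{Rev. Econ. Stud.} 85.

Masten, M. A., and Torgovitsky, A. (2016). Identification of instrumental variable correlated random coefficients models. \emph{Rev. Econ. Stat.} 98.

Mei, Z., Fan, Q., and Guo, Z. (2026). Identification and robust inference for multiple treatments with possibly invalid instruments. arXiv:2607.21481.

\emph{On Instrument Selection Under Heterogeneity} (2026). arXiv:2612.14104.

Rivlin, T. J., and Shapiro, H. S. (1961). A unified approach to certain problems of approximation and minimization. \emph{J. Soc. Indust. Appl. Math.} 9.

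Tchetgen Tchetgen, E., Sun, B., and Walter, S. (2021). The GENIUS approach to robust Mendelian randomization inference. \emph{Statist. Sci.} 36.

von Bahr, B., and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36.

Windmeijer, F., Farbmacher, H., Davies, N., and Davey Smith, G. (2019). On the use of the Lasso for instrumental variables estimation with some invalid instruments. \emph{J. Amer. Statist. Assoc.} 114.

\endgroup
\end{document}
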